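\documentclass[format=sigplan,9pt,nonacm]{acmart}

\newcommand{\poly}{\mathsf{Poly}}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathsf T}
\newcommand{\UA}{\mathsf{UA}}
\newcommand{\AU}{\mathsf{AU}}
\newcommand{\PE}{\mathsf{PE}}
\newcommand{\Ctr}{\mathsf{Ctr}}
\newcommand{\FE}{\mathsf{FE}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\idf}{\mathsf{id}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\absurd}{\mathsf{abs}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\cset}{\mathsf{cSet}}

\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{Approximate univalence implies function extensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a universe of intensional Martin-L\"of type theory is univalent as soon as every equivalence is homotopic to transport along a path, with no assumption of function extensionality.
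  This settles a problem, stated by Swan, about van den Berg's formulation of univalence.
  The proof splits function extensionality into two independent principles, one of which holds in the Dialectica model.
  We also show that propositional extensionality for two nested universes implies function extensionality for the smaller one, and we build a model showing that a single universe is not enough for this.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Voevodsky's univalence axiom \cite{HOTT} says of a universe $\UU$ that, for all $A,B:\UU$, the canonical map
\begin{equation}\label{eq:ua}
  (A =_{\UU} B) \to (A \simeq B)
\end{equation}
is an equivalence.
One of his first discoveries about it was that it implies function extensionality in $\UU$.
In practice the axiom is often used, and verified in models, in a simpler form: each equivalence gives a path, and transport along that path has the expected values.
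Writing $p_* : A \to B$ for transport along $p$, this is a term of type
\begin{equation}\label{eq:au}
  \prod_{A,B:\UU}\ \prod_{w : A\simeq B}\ \sum_{p : A = B}\ \prod_{a:A}\ p_*(a) = w(a).
\end{equation}
We refer to \eqref{eq:au} as \emph{approximate univalence}.
It is what van den Berg's definition of a univalent fibration in a path category \cite[Definition 2.13]{VDBERG} amounts to in type theory.

Given function extensionality, \eqref{eq:au} implies univalence \cite[Theorem 3.5]{ORTONPITTS}.
Whether \eqref{eq:au} itself implies function extensionality is stated as an open problem by Swan \cite[\S4]{SWAN}.
To see the difficulty, recall that Voevodsky's argument needs a particular projection to be invertible up to equality of functions.
From \eqref{eq:au} we learn only that some map \emph{homotopic} to the projection is invertible in that sense, and replacing one by the other is an instance of the principle to be proved.
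Our first result solves the problem, in type theory with the $\eta$-rules for $\Pi$- and $\Sigma$-types.

\begin{theorem*}[\ref{theorem-approximate}]
  An approximately univalent universe satisfies function extensionality, and hence is univalent.
\end{theorem*}

With a second universe a much weaker hypothesis is enough, and only the $\eta$-rule for $\Pi$-types is needed.
Recall that a \emph{proposition} is a type any two of whose elements are equal, and that \emph{propositional extensionality} identifies logically equivalent propositions.

\begin{theorem*}[\ref{theorem-two-universes}]
  Propositional extensionality for two universes $\UU : \UU'$ implies function extensionality for $\UU$.
\end{theorem*}

\begin{theorem*}[\ref{theorem-model}]
  There is a model of type theory with a universe which satisfies propositional extensionality and refutes function extensionality.
\end{theorem*}

One step in the proof of Theorem \ref{theorem-approximate} has a counterpart in the Dialectica model of Moss and von Glehn \cite{MOSSVONGLEHN}.
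They construct function spaces by breaking the backward part of a morphism out of a product into two partial maps, one for each factor.
In \S\ref{sec:dialectica} we observe that this has an internal meaning: in their model, a function of two variables is determined by its rows and columns, although it is not determined by its values.
We call this principle \emph{separate extensionality}.
A second principle, \emph{constant extensionality}, says that a function homotopic to a constant is equal to it.

After fixing the type theory in \S\ref{sec:principles}, we derive constant extensionality from propositional extensionality in \S\ref{sec:constant}.
In \S\ref{sec:splitting} we show that function extensionality is exactly the conjunction of the two principles.
The positive results follow in \S\ref{sec:univalence}, where we prove one instance of separate extensionality outright and use \eqref{eq:au} to move it to the place where it is needed.
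The countermodel is prepared in \S\ref{sec:graphs} and built in \S\ref{sec:model}.

\subsection*{Related work}

The polynomial form of the Dialectica model, and the failure of function extensionality in it, are due to von Glehn \cite{VONGLEHN}; its simple function spaces are those of \cite{ALS}.
The closest work to ours is that of Cavallo and H\"ofer \cite{CAVALLOHOFER}, whose terminology for weak univalence axioms we follow.
They use the polynomial model to show that a different weakening, categorical univalence, does not imply function extensionality.
They also show that function extensionality holds if every equivalence is invertible up to equality of functions.
Our proof needs only that every equivalence is homotopic to such a map.
Orton and Pitts \cite{ORTONPITTS}, building on observations of Licata and Escard\'o, reduce univalence to simpler axioms while assuming function extensionality.
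Propositional extensionality in the absence of function extensionality is discussed by Escard\'o \cite{ESCARDO}.
Constant extensionality says that contractible types are point-free propositions in the sense of Donk\'o and Kaposi \cite{DONKOKAPOSI}.

In \S\ref{sec:constant} we borrow Lawvere's fixed point argument \cite{LAWVERE}, and the proof by Plotkin and Simpson that the untyped $\lambda$-calculus is inconsistent with a Mal'cev operator (see \cite{SELINGER}).
The factorization in \S\ref{sec:graphs} follows the Moore path method of van den Berg and Garner \cite{VDBERGGARNER}.

\section{The Dialectica function space}\label{sec:dialectica}

We recall the model $\poly$ of \cite[\S6]{MOSSVONGLEHN} over the category of sets; explicit formulas can be found in \cite[\S3]{CAVALLOHOFER}.
A context has a set of \emph{shapes} and, for each shape, a set of \emph{positions}.
A type $A$ has, over each shape of the context, a set of shapes $a$, each with a set of positions $A[a]$.
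A term of $A$ chooses a shape $a$ over each shape of the context, together with a backward map from $A[a]$ to the positions of the context.
The shapes of $A\times B$ are the pairs $(a,b)$, with positions $A[a]+B[b]$.
The identity type of two terms has one shape if their shapes agree and none otherwise, and it has no positions.

A shape of the function type $A\to C$ is a function $f$ on shapes together with partial maps $C[f a] \rightharpoonup A[a]$.
Its positions are the elements at which these maps are undefined.
In particular, a shape of $A\times B\to C$ is a function $f$ together with partial maps
\[
  F : C[f(a,b)] \rightharpoonup A[a]+B[b].
\]
Currying rests on the fact that $F$ is the union of two partial maps with disjoint domains,
\begin{equation}\label{eq:split}
  F_1 : C[f(a,b)] \rightharpoonup A[a], \qquad
  F_2 : C[f(a,b)] \rightharpoonup B[b].
\end{equation}
Abstracting over the first variable records $F_1$ in the shape, and abstracting over the second records $F_2$.

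\subsection*{Rows and columns}

The decomposition \eqref{eq:split} can be expressed without mentioning positions.
Types in the universe $\UU$ are called \emph{small}.

\begin{definition}
  Functions $h,h' : A\times B\to C$ \emph{agree separately}, written $h\approx h'$, if we have terms of the two types
  \begin{align*}
    &\textstyle\prod_{x:A}\ (\lambda y.\,h(x,y)) = (\lambda y.\,h'(x,y)),\\
    &\textstyle\prod_{y:B}\ (\lambda x.\,h(x,y)) = (\lambda x.\,h'(x,y)).
  \end{align*}
  \emph{Separate extensionality} ($\SE$) says that $h\approx h'$ implies $h=h'$ when $A$, $B$, and $C$ are small.
\end{definition}

\begin{definition}
  \emph{Constant extensionality} ($\CE$) says that, for small $X$ and $Z$, any $z:Z$, and any $h:X\to Z$, if $\prod_{x} z = h\,x$ then $(\lambda x.\,z) = h$.
\end{definition}

\begin{proposition}\label{proposition-poly}
  The model $\poly$ satisfies $\SE$ but not $\CE$.
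\end{proposition}
\begin{proof}
  Fix a shape of the context consisting of the hypotheses of $\SE$, and let $(f,F)$ and $(f',F')$ be the shapes of $h$ and $h'$.
  The first half of $h\approx h'$ gives $f=f'$ and $F_2=F_2'$, and the second gives $F_1=F_1'$.
  Hence $F=F'$.
  Since identity types have no positions, this provides a term of $h=h'$.

  Now let $\mathbf y$ be the type with one shape and one position.
  In the context $z:\mathbf y$, which has one shape, there is a term of $\prod_{x:\mathbf y} z=x$.
  But $\lambda x.\,z$ and $\idf$ have different shapes, since the partial map is empty for the first and total for the second.
\end{proof}

\section{Extensionality principles}\label{sec:principles}

Let $\TT$ be intensional Martin-L\"of type theory with $0$, $1$, $+$, $\mathbb N$, $\Sigma$-, $\Pi$-, and identity types and a universe $\UU$ closed under all of them.
It has the usual judgemental $\beta$-rules and the judgemental $\eta$-rule for $\Pi$-types.
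Let $\TT_\Sigma$ be $\TT$ with the judgemental $\eta$-rule for $\Sigma$-types added.
Our derivations never use $+$ or $\mathbb N$, so they apply in particular to the theory of \cite{CAVALLOHOFER}.
This section and the next take place in $\TT$.

We write $\equiv$ for judgemental equality and $f\sim g$ for $\prod_x f\,x=g\,x$.
A type $A$ is \emph{contractible} if $\sum_{a:A}\prod_{b:A}a=b$.
For $a:A$ we write
\[
  S(a) :\equiv \textstyle\sum_{b:A} a=b .
\]
We use two standard facts that need no extensionality: $S(a)$ is contractible, and the projection from the sum of a family of contractible types is an equivalence \cite[\S10]{RIJKE}.
Identifications between functions will be manipulated by \emph{congruence}, that is, by applying one function to both sides.
We never abstract over a variable on which an identification depends without citing a principle that permits it.

\begin{definition}
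  We name the following principles for $\UU$.
  \begin{itemize}
  \item[$\UA$:] the maps \eqref{eq:ua} are equivalences.
  \item[$\AU$:] the type \eqref{eq:au} is inhabited.
  \item[$\PE$:] logically equivalent small propositions are equal.
  \item[$\Ctr$:] every small contractible type is equal to $1$.
  \item[$\FE$:] for small $X,Y$ and $f,g:X\to Y$, if $f\sim g$ then $f=g$.
  \end{itemize}
\end{definition}

Clearly $\UA\Rightarrow\AU\Rightarrow\PE\Rightarrow\Ctr$.
The principle $\Ctr$ is the axiom `contract' of \cite{ORTONPITTS}.
The first part of the following is due to Voevodsky (see \cite[\S4.9]{HOTT} and \cite[Theorem 2.44]{KNAPP}), and the second is \cite[Theorem 3.5]{ORTONPITTS}.

\begin{proposition}\label{proposition-known}
  \leavevmode
  \begin{itemize}
  \item[(i)] $\FE$ holds if and only if $\prod_{x:X}P\,x$ is contractible for all small $X$ and all $P:X\to\UU$ with contractible values.
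    In that case the map $(f=g)\to(f\sim g)$ is an equivalence for all dependent functions $f,g$ between small types.
  \item[(ii)] $\FE$ and $\AU$ together imply $\UA$.
  \end{itemize}
\end{proposition}

\begin{lemma}\label{lemma-transport}
  For every $p:A=_{\UU}B$ there is $d:B\to A$ with $d\circ p_*=\idf$ and $p_*\circ d=\idf$.
\end{lemma}
\begin{proof}
  By path induction, taking $d:\equiv\idf$ when $p$ is $\refl$.
\end{proof}

\begin{lemma}\label{lemma-ce}
  $\CE$ holds if and only if $A\to A$ is contractible for every small contractible $A$.
  In that case, for every type $X$, small or not,
  \begin{itemize}
  \item[(i)] $X\to A$ is contractible whenever $A$ is small and contractible;
  \item[(ii)] the conclusion of $\CE$ holds for $h:X\to Z$ whenever $Z$ is small.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $A$ be small and contractible with centre $a$.
  If $\CE$ holds, then every map $A\to A$ equals $\lambda x.\,a$.
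  Conversely, if $A\to A$ is contractible then $\idf=\lambda x.\,a$.
  Composing with any $h:X\to A$ gives $h=\lambda x.\,a$, which proves (i).
  Given $H:\prod_x z=h\,x$, part (i) for $S(z)$ gives
  \[
    \lambda x.\,(z,\refl) = \lambda x.\,(h\,x,H\,x).
  \]
  Composing with $\pr_1$ proves (ii), and so $\CE$.
\end{proof}

\section{Constant functions}\label{sec:constant}

We now show that $\Ctr$ implies $\CE$.
If the unit type has a judgemental $\eta$-rule, this is immediate from Lemma \ref{lemma-ce}, because $1\to1$ is then contractible.
Without that rule we must find a substitute for $1$, and we will use $0\to1$.

We assume $\Ctr$ throughout this section.
By Lemma \ref{lemma-transport}, we have for each small $A$ and $a:A$ maps
\begin{equation}\label{eq:uv}
  u_a : S(a)\to 1,\qquad v_a : 1\to S(a),\qquad v_a\circ u_a=\idf,
\end{equation}
given by terms in the variables $A$ and $a$.
Write $T^\circ:\equiv(0\to T)$, and write $\absurd\,z$ for the element of any type obtained from $z:0$.

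\subsection*{Encodings}

Let $T$ be small and put $o:\equiv\lambda z.\,\absurd\,z : T^\circ$.
For $z:0$ define $\enc^z_T : T\to 1$ and $\dec^z_T:1\to T$ by
\[
  \enc^z_T\,t :\equiv u_o(\lambda z'.\,t,\ \absurd\,z),
  \qquad
  \dec^z_T\,c :\equiv \pr_1(v_o\,c)\,z .
\]

\begin{lemma}\label{lemma-encoding}
  For every small $T$ we have
  \[
    \lambda z\,t.\ \dec^z_T(\enc^z_T\,t) \;=\; \lambda z\,t.\ t .
  \]
\end{lemma}
\begin{proof}
  Apply $\Phi\mapsto\lambda z\,t.\ \pr_1(\Phi(\lambda z'.\,t,\absurd\,z))\,z$ to both sides of $v_o\circ u_o=\idf$, which does not depend on $z$.
\end{proof}

\subsection*{Fixed points}

Fix a small type $T$, and put $W:\equiv T^\circ$ and $D:\equiv1^\circ$.

\begin{lemma}\label{lemma-fix}
  There is $\fix:(W\to W)\to W$ such that $\fix\,F=F(\fix\,F)$ for every $F$.
\end{lemma}
\begin{proof}
  Define $i:(D\to W)\to D$ and $r:D\to(D\to W)$ by
  \begin{align*}
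    i\,\omega &:\equiv \lambda z.\ \enc^z_{D\to T}(\lambda c.\,\omega\,c\,z),\\
    r\,c &:\equiv \lambda c'\,z.\ \dec^z_{D\to T}(c\,z)\,c' .
  \end{align*}
  Applying $\Psi\mapsto\lambda c'\,z.\ \Psi\,z\,(\lambda c.\,\omega\,c\,z)\,c'$ to Lemma \ref{lemma-encoding} for $D\to T$ gives $r(i\,\omega)=\omega$.
  Put $\omega_F:\equiv\lambda c.\,F(r\,c\,c)$ and $\fix\,F:\equiv\omega_F(i\,\omega_F)$.
  Then
  \[
    \fix\,F\equiv F\big(r\,(i\,\omega_F)\,(i\,\omega_F)\big)
    = F\big(\omega_F(i\,\omega_F)\big)\equiv F(\fix\,F). \qedhere
  \]
\end{proof}

\subsection*{A Mal'cev operation}

\begin{lemma}\label{lemma-malcev}
  There is $m:W\to W\to W\to W$ such that, for all $a,b:W$, we have $m\,a\,a=\idf$ and $m\,a\,b\,a=b$.
\end{lemma}
\begin{proof}
  For $a,b,w:W$ and $z:0$ put
  \begin{align*}
    \theta_a(w,z) &:\equiv \dec^z_{a=w}(\enc^z_{a=a}\,\refl) \;:\; a=w,\\
    m\,a\,b\,w &:\equiv \lambda z.\ \pr_1\big(v_b(u_a(w,\theta_a(w,z)))\big)\,z .
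  \end{align*}
  Applying $\Phi\mapsto\lambda w\,z.\ \pr_1(\Phi(w,\theta_a(w,z)))\,z$ to $v_a\circ u_a=\idf$ gives $m\,a\,a=\idf$.

  Lemma \ref{lemma-encoding} for the type $a=a$ gives $\lambda z.\,\theta_a(a,z)=\lambda z.\,\refl$.
  Applying $\psi\mapsto\lambda z.\ \pr_1(v_b(u_a(a,\psi\,z)))\,z$ to this, we get
  \[
    m\,a\,b\,a=\pr_1\big(v_b(u_a(a,\refl))\big).
  \]
  The right-hand side is the first component of an element of $S(b)$, and so it equals $b$.
\end{proof}

\begin{theorem}\label{theorem-ce}
  In $\TT$, $\Ctr$ implies that $0\to T$ is contractible for every small $T$, and it implies $\CE$.
\end{theorem}
\begin{proof}
  The first part is the argument of Plotkin and Simpson.
  Given $b:W$, put
  \[
    a:\equiv\fix\big(\lambda y.\,\fix(m\,y\,b)\big),\qquad c:\equiv\fix(m\,a\,b).
  \]
  Lemma \ref{lemma-fix} gives $a=c$ and $c=m\,a\,b\,c$.
  Hence $c=m\,a\,b\,a=b$, and so also $a=b$.
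  It follows that
  \[
    b=c\equiv\fix(m\,a\,b)=\fix(m\,b\,b)=\fix(\idf).
  \]
  Thus $W$ is contractible with centre $\fix(\idf)$.

  In particular $D$ is contractible.
  So is $D\to D$, since exchanging the two arguments is a judgemental isomorphism between it and $(D\to1)^\circ$.
  If $A$ is small and contractible, then $A=1=D$ by $\Ctr$, and so $A\to A$ is contractible by transport.
  Now apply Lemma \ref{lemma-ce}.
\end{proof}

\section{Splitting function extensionality}\label{sec:splitting}

In this section we work in $\TT_\Sigma$.
The aim is to turn a pair of homotopic functions into a pair of functions of two variables that agree separately.
We do this by making their values into partial elements which are defined only on the diagonal.
A row or column meets the diagonal in one point, and there $\CE$ applies.

\subsection*{Partial elements on the diagonal}

Fix small types $X$ and $Y$, functions $f,g:X\to Y$, and $H:f\sim g$.
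Define small types
\[
  Q(x,y):\equiv\big((x=y)\to S(f\,x)\big),
  \qquad
  E:\equiv\textstyle\sum_{w:X\times X}Q\,w ,
\]
and let $\pi:E\to X\times X$ be the projection.
It has two sections,
\begin{align*}
  \sigma_f(x,y)&:\equiv\big((x,y),\ \lambda p.\,(f\,x,\refl)\big),\\
  \sigma_g(x,y)&:\equiv\big((x,y),\ \lambda p.\,(g\,x,H\,x)\big),
\end{align*}
which satisfy $\pi\circ\sigma_f\equiv\idf\equiv\pi\circ\sigma_g$.

\begin{lemma}\label{lemma-detect}
  If $\sigma_f=\sigma_g$ then $f=g$.
\end{lemma}
\begin{proof}
  For any $h:X\times X\to E$, write $h(x,x)\equiv((h_1x,h_2x),h_3x)$ and put
  \[
    R(h):\equiv\sum_{\rho:h_1\sim h_2}\ \Big(f=\lambda x.\,\pr_1\big(h_3\,x\,(\rho\,x)\big)\Big).
  \]
  The type $R(\sigma_f)$ contains $(\lambda x.\,\refl,\refl)$.
  By transport we obtain an element of $R(\sigma_g)$.
  Whatever its first component may be, its second has type $f=g$.
\end{proof}

We state the next lemma over an arbitrary map homotopic to the identity, since this is all that approximate univalence will provide.

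\begin{lemma}\label{lemma-slices}
  Assume $\CE$.
  Let $k:X\times X\to X\times X$ satisfy $k\sim\idf$, and let $q,q':\prod_w Q(k\,w)$.
  Then
  \[
    \lambda w.\,(k\,w,q\,w)\ \approx\ \lambda w.\,(k\,w,q'w).
  \]
\end{lemma}
\begin{proof}
  Write $k_1,k_2$ for the components of $k$.
  Fix $x_0:X$, and let $l:X\to X\times X$ be either $\lambda t.\,(x_0,t)$ or $\lambda t.\,(t,x_0)$.
  Define
  \[
    T:\equiv\textstyle\sum_{t:X}\ k_1(l\,t)=k_2(l\,t),
    \qquad j(t,p):\equiv k_1(l\,t).
  \]
  The map $j:T\to X$ is homotopic to the constant $x_0$.
  For the first choice of $l$ this is because $k_1(x_0,t)=x_0$.
  For the second it is because $k_1(t,x_0)=k_2(t,x_0)=x_0$, the first step being $p$.
  Hence $(\lambda\tau.\,x_0)=j$ by $\CE$.

  The type $T\to S(f\,x_0)$ is contractible by Lemma \ref{lemma-ce}.
  Transporting along $(\lambda\tau.\,x_0)=j$, we find that $\prod_{\tau:T}S(f(j\,\tau))$ is contractible.
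  By currying, so is $\prod_{t:X}Q(k(l\,t))$.
  Therefore $q\circ l=q'\circ l$, and applying $s\mapsto\lambda t.\,(k(l\,t),s\,t)$ gives the required equality of rows or columns.
\end{proof}

\begin{theorem}\label{theorem-splitting}
  In $\TT_\Sigma$, $\FE$ holds if and only if both $\CE$ and $\SE$ hold.
\end{theorem}
\begin{proof}
  Both principles follow from $\FE$, since functions that agree separately are homotopic.
  Conversely, Lemma \ref{lemma-slices} with $k\equiv\idf$ gives $\sigma_f\approx\sigma_g$.
  Then $\sigma_f=\sigma_g$ by $\SE$, and $f=g$ by Lemma \ref{lemma-detect}.
\end{proof}

\subsection*{Separate extensionality at the identity}

One instance of $\SE$ already follows from $\CE$.
The reason is that each component of the identity of a product is, after currying in the appropriate order, a constant function.

\begin{lemma}\label{lemma-identity}
  Assume $\CE$.
  If $X$ is small and $h:X\times X\to X\times X$ satisfies $h\approx\idf$, then $h=\idf$.
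\end{lemma}
\begin{proof}
  Define $\alpha,\beta:X\to(X\to X)$ by
  \[
    \alpha\,y:\equiv\lambda x.\,\pr_1(h(x,y)),\qquad
    \beta\,x:\equiv\lambda y.\,\pr_2(h(x,y)).
  \]
  Composing the two halves of $h\approx\idf$ with the projections, we have $\alpha\,y=\idf$ for every $y$ and $\beta\,x=\idf$ for every $x$.
  By $\CE$ with codomain $X\to X$, it follows that $\alpha=\lambda y.\,\idf$ and $\beta=\lambda x.\,\idf$.
  Congruence now gives
  \[
    h\equiv\lambda(x,y).\,(\alpha\,y\,x,\ \beta\,x\,y)=\lambda(x,y).\,(x,y)\equiv\idf. \qedhere
  \]
\end{proof}

\section{Univalence}\label{sec:univalence}

Approximate univalence allows us to regard $E$ itself as a product, so that Lemma \ref{lemma-identity} can take the place of $\SE$ in the proof of Theorem \ref{theorem-splitting}.

\begin{theorem}\label{theorem-approximate}
  In $\TT_\Sigma$, $\AU$ implies $\FE$.
  Hence $\AU$ and $\UA$ are logically equivalent.
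\end{theorem}
\begin{proof}
  Assume $\AU$.
  Then $\CE$ holds by Theorem \ref{theorem-ce}.
  Given $H:f\sim g$, form $E$, $\pi$, $\sigma_f$, and $\sigma_g$ as in \S\ref{sec:splitting}.
  Each $Q(x,y)$ is a type of non-dependent functions into a contractible type, so it is contractible by Lemma \ref{lemma-ce}.
  Thus $\pi$ is an equivalence.
  By $\AU$ and Lemma \ref{lemma-transport}, there are $e:E\to X\times X$ and $d:X\times X\to E$ with
  \[
    e\sim\pi,\qquad d\circ e=\idf,\qquad e\circ d=\idf .
  \]
  Put $k:\equiv\pi\circ d$.
  For each $w$ we have $k\,w=e(d\,w)=w$, so $k\sim\idf$.

  Let $\sigma$ be either $\sigma_f$ or $\sigma_g$.
  Both $\sigma\circ k$ and $d$ are judgementally of the form $\lambda w.\,(k\,w,q\,w)$, and so $\sigma\circ k\approx d$ by Lemma \ref{lemma-slices}.
  Separate agreement is preserved by postcomposition, whence $e\circ\sigma\circ k\approx e\circ d$.
  Transporting along $e\circ d=\idf$ and applying Lemma \ref{lemma-identity}, we get $e\circ\sigma\circ k=\idf$.
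  Writing composition as juxtaposition, congruence gives
  \[
    \sigma\pi=(de)\,\sigma\pi\,(de)\equiv d\,(e\sigma k)\,e=de=\idf .
  \]
  Taking $\sigma$ to be $\sigma_f$, we conclude that $\sigma_f\equiv\sigma_f\pi\sigma_g=\sigma_g$, and so $f=g$ by Lemma \ref{lemma-detect}.
  The last statement follows from Proposition \ref{proposition-known}(ii).
\end{proof}

In particular, for these universes the hypothesis of function extensionality can be removed from the comparison in \cite[\S4]{SWAN} between van den Berg's univalence and Voevodsky's.

\subsection*{Two universes}

If $\UU$ belongs to a larger universe, then a family of small types is itself a function to which $\CE$ can be applied.

\begin{theorem}\label{theorem-two-universes}
  Extend $\TT$ by a universe $\UU'$ which contains $\UU$ and is closed under the type formers.
  If $\Ctr$ holds for $\UU$ and for $\UU'$, and in particular if $\PE$ holds for both, then $\FE$ holds for $\UU$.
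\end{theorem}
\begin{proof}
  By Theorem \ref{theorem-ce}, both universes satisfy $\CE$.
  Let $X:\UU$, and let $P:X\to\UU$ have contractible values.
  By $\Ctr$ for $\UU$ we have $\prod_x 1=P\,x$.
  Lemma \ref{lemma-ce}(ii) for $\UU'$, with $Z:\equiv\UU$, gives $(\lambda x.\,1)=P$.
  The type $X\to1$ is contractible by Lemma \ref{lemma-ce}(i) for $\UU$, so $\prod_xP\,x$ is contractible by transport.
  Now apply Proposition \ref{proposition-known}(i).
\end{proof}

\begin{corollary}
  Extend $\TT$ by a tower of universes $\UU_0:\UU_1:\cdots$.
  Then $\PE$ for all the universes implies $\FE$ for all of them, and $\AU$ for all the universes implies $\UA$ for all of them.
\end{corollary}

This covers the underlying type theory of \cite{HOTT}, which has no judgemental $\eta$-rule for $\Sigma$-types or for $1$.
It also shows that the axioms of \cite{ORTONPITTS}, when assumed for every universe, make the accompanying assumption of function extensionality redundant.

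\section{Cubical graphs}\label{sec:graphs}

It remains to show that Theorem \ref{theorem-two-universes} needs its second universe.
By Proposition \ref{proposition-poly} and Theorem \ref{theorem-ce}, $\poly$ does not satisfy $\PE$, so a different model is required.
We work in ZFC with an inaccessible cardinal $\kappa$.

\subsection*{Loop-free families}

Let $\cset$ be the topos of cartesian cubical sets.
Its site has objects $I^n$ for $n\geq0$, and a map $I^m\to I^n$ is an $n$-tuple of elements of $\{0,1,x_1,\dots,x_m\}$.
Elements at stage $I^0$ are called \emph{points}.
Since every $I^n$ has a point, a formula $\neg\neg\varphi$ holds at stage $I^n$ exactly when $\varphi$ holds at all points of $I^n$.
In the internal logic we write $a\asymp b$ for $\neg\neg(a=b)$, and call such elements \emph{twins}.
This is an equivalence relation preserved by all maps.

We have $A^I(I^n)=A(I^{n+1})$, so $(-)^I$ preserves colimits, and $I^I\cong I+1$: a map $I\to I$ is a constant or the identity \cite{AWODEY}.
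The function space $\mathbf y\to\mathbf y$ of \S\ref{sec:dialectica} is likewise $\mathbf y+1$.
The difference is that $I$ has two points, and these distinguish the identity from the constants.

\begin{definition}
  A family in $\cset$ is \emph{loop-free} if, in the internal logic, every map $l$ from $I$ to one of its fibres with $l(0)=l(1)$ is constant.
\end{definition}

\begin{lemma}\label{lemma-loop-free}
  \leavevmode
  \begin{itemize}
  \item[(i)] Subterminal families and $\mathbb N$ are loop-free, and loop-free families are closed under $+$, $\Sigma$, and $\Pi$.
  \item[(ii)] A loop-free cubical set with at most one point is empty or terminal.
  \item[(iii)] Let $L$ consist of two copies of $I$ glued at $0$ and at $1$, and let $s:L\to L$ exchange the copies.
    Then $L$ is loop-free, and internally $\forall y.\ y\asymp s(y)$ and $\neg(\idf\asymp s)$.
  \end{itemize}
\end{lemma}
\begin{proof}
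  (i) The subterminal case is trivial.
  As $(-)^I$ preserves coproducts, a map from $I$ to a coproduct lands in one summand, which deals with $+$ and $\mathbb N$.
  The first component of a loop in a $\Sigma$-type is constant, and the second is then a loop in a single fibre.
  A loop in a $\Pi$-type is constant at each argument.

  (ii) If $A$ has no points, it is empty.
  Suppose it has one, and inductively that $A(I^n)$ is a singleton.
  An element of $A(I^{n+1})$ is a map $I\to A$ at stage $I^n$ whose ends agree.
  It is therefore constant, so $A(I^{n+1})$ is a singleton too.

  (iii) Since $(-)^I$ preserves pushouts, a map $I\to L$ is a constant or one of the two inclusions, and the inclusions have distinct ends.
  The map $s$ fixes both points of $L$, whereas $\idf$ and $s$ are distinct points of $L^L$.
\end{proof}

Small types will be loop-free families with $\asymp$ as their identity type.
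To transport along paths in the universe we need those paths to carry data, and so we add a layer of edges.

\begin{definition}
  Let $\mathbb G$ be the category of reflexive graphs $\Gamma$ in $\cset$ for which the graph $\Gamma(I^0)$ has only identity edges.
  We write $|\Gamma|$ for the cubical set of nodes and $1_\gamma$ for the identity edge at $\gamma$.
\end{definition}

Reflexive graphs in $\cset$ are presheaves on a product of two sites, and $\mathbb G$ consists of those which invert one particular arrow.
Hence $\mathbb G$ is a presheaf topos, with limits and colimits computed stagewise.
Every edge in an object of $\mathbb G$ is a twin of an identity edge, and so its two ends are twins.

\subsection*{Paths}

For a reflexive graph $\Gamma$, define a reflexive graph $M\Gamma$ as follows.
Its nodes are the \emph{paths}: finite zigzags of edges, each traversed forwards or backwards, modulo insertion and deletion of identity edges.
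An edge $l\to l'$ is any pair of edges of $\Gamma$, one from the source of $l$ to the source of $l'$ and one from the target of $l$ to the target of $l'$.
If $\Gamma$ has only identity edges then $M\Gamma\cong\Gamma$, so applying $M$ stagewise gives an endofunctor of $\mathbb G$.

Source, target, the empty path $\varepsilon$, reversal $l\mapsto l^{-1}$, and concatenation are natural maps of graphs.
To give a map $\Delta\to M\Gamma$ with prescribed source and target maps $\Delta\to\Gamma$, it is enough to give it on nodes, since its action on edges is then forced and is subject to no condition.
For $p:A\to\Gamma$, let $Np=A\times_\Gamma M\Gamma$ be the graph of pairs $(a,l)$ such that $l$ starts at $p(a)$.

\begin{definition}
  A map $p:A\to\Gamma$ in $\mathbb G$ is a \emph{fibration} if there is a map $c:Np\to A$ such that $c(a,l)$ lies over the target of $l$ and $c(a,\varepsilon)=a$.
  A map $i:\Delta\to\Gamma$ is a \emph{deformation} if there are a retraction $\rho$ of $i$ and a map $H:\Gamma\to M\Gamma$, with source $i\rho$ and target $\idf$, such that $Hi=\varepsilon i$.
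\end{definition}

\begin{lemma}\label{lemma-factorization}
  \leavevmode
  \begin{itemize}
  \item[(i)] Every $p:A\to\Gamma$ factors as a deformation $A\to Np$ followed by a fibration $Np\to\Gamma$.
  \item[(ii)] The fibrations are the maps with the right lifting property against all deformations.
  \item[(iii)] The pullback of a deformation along a fibration is a deformation.
  \end{itemize}
\end{lemma}
\begin{proof}
  (i) The target map $Np\to\Gamma$ is a fibration by concatenation.
  The map $a\mapsto(a,\varepsilon)$ has the first projection as a retraction.
  For a node $(a,l)$, the initial segments of $l$ form a path $K(a,l)$ in $Np$ from $(a,\varepsilon)$ to $(a,l)$.
  Indeed, consecutive segments differ by an edge $e$, and they are joined by the edge $(1_a,(1_{p(a)},e))$, traversed in the same direction as $e$.
  This is an identity edge when $e$ is one, so $K$ is well defined and natural in the stage.
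  Finally, $K(a,\varepsilon)$ is empty.

  (ii) A square from a deformation to a fibration, with top $u$ and bottom $v$, has the filler $c\circ(u\rho,\,Mv\circ H)$.
  Conversely, lifting $p$ against $A\to Np$ produces $c$.

  (iii) Let $i:\Delta\to\Gamma$ be a deformation and $p:A\to\Gamma$ a fibration.
  As $i$ is monic, its pullback is a subgraph $A'\subseteq A$.
  Put $l_a=H(p(a))^{-1}$.
  Then $\rho'(a)=c(a,l_a)$ lies in $A'$, and the reverse of $Mc(K(a,l_a))$ is a path from $\rho'(a)$ to $a$.
  If $a\in A'$ then $l_a$ is empty, so $\rho'(a)=a$ and this path is empty as well.
\end{proof}

\begin{proposition}\label{proposition-dmc}
  With the fibrations as display maps, $\mathbb G$ is a well-rooted display map category with $\Sigma$-, $\Pi$-, and identity types in the sense of\/ \cite[\S3]{MOSSVONGLEHN}.
  The fibrations over any $\Gamma$ are closed under coproducts.
\end{proposition}
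\begin{proof}
  By Lemma \ref{lemma-factorization}(ii), fibrations contain the isomorphisms and are closed under pullback and composition.
  Every map to $1$ is a fibration, since $M1=1$.
  By (ii), (iii), and adjointness, the dependent product in $\mathbb G$ of a fibration along a fibration is a fibration.
  Factorizations are given by (i).
  In a well-rooted display map category with $\Sigma$-types, $\Pi$-types, and factorizations, the left maps between display maps over $\Gamma$ are stable under pullback along every map into $\Gamma$ \cite[Lemma 7.2]{SHULMAN}, so we have identity types.
  For a coproduct, define $c$ separately on each summand.
\end{proof}

\section{The loop-free model}\label{sec:model}

The functor $|{-}|:\mathbb G\to\cset$ has a right adjoint $\nabla$, where $\nabla V$ has nodes $V$ and exactly one edge from each node to each of its twins.

\begin{definition}
  A map $A\to\Gamma$ in $\mathbb G$ is \emph{full} if it is the pullback of $\nabla|A|\to\nabla|\Gamma|$ along the unit.
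  A fibration is \emph{small} if it is full and the family $|A|\to|\Gamma|$ is loop-free, with fibres of cardinality less than $\kappa$.
\end{definition}

Thus full maps over $\Gamma$ correspond to families over $|\Gamma|$, and a map over $\Gamma$ into a full map is simply a map on nodes.
It follows that pullbacks, composites, and dependent products of full maps are full, and are computed on nodes.
For dependent products this uses adjointness and the fact that $|{-}|$ preserves pullbacks.
Coproducts of full maps over $\Gamma$ are also full, because twins lie in the same summand.
By Lemma \ref{lemma-loop-free}(i) and Proposition \ref{proposition-dmc}, the small fibrations therefore contain $0$, $1$, and $\mathbb N$, and are closed under $+$, $\Sigma$, and $\Pi$.

\begin{lemma}\label{lemma-full}
  A full map $A\to\Gamma$ is a fibration if and only if there is a family in $\cset$, indexed by the edges $e:\gamma\to\gamma'$, of maps
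  \[
    e_+:|A|_\gamma\to|A|_{\gamma'},\qquad e_-:|A|_{\gamma'}\to|A|_\gamma
  \]
  which are identities when $e$ is an identity edge.
\end{lemma}
\begin{proof}
  Given $c$, restrict it to paths of length one.
  Conversely, composing the maps $e_\pm$ along a zigzag defines $c$ on nodes, and this is enough by fullness.
\end{proof}

\subsection*{Identity types}

For a small fibration $A\to\Gamma$, let $\Tw(A)\to A\times_\Gamma A$ be the full map whose nodes are the pairs of twins.
It is monic, and its formation commutes with pullback along maps into $\Gamma$.

\begin{lemma}\label{lemma-twins}
  The map $\Tw(A)\to A\times_\Gamma A$ is a small fibration, and the diagonal $A\to\Tw(A)$ is a deformation.
\end{lemma}
\begin{proof}
  If there is an edge $(a,b)\to(a',b')$, then $a\asymp a'$ and $b\asymp b'$, so $a\asymp b$ holds exactly when $a'\asymp b'$ does.
  Hence Lemma \ref{lemma-full} applies, and the fibres are loop-free because they are subterminal.
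  For the second claim, retract by the first projection.
  Since $\Tw(A)\to\Gamma$ is full, for each node $(a,b)$ there is a unique edge $(a,a)\to(a,b)$ lying over an identity edge.
  It is an identity edge when $a=b$, and we take it as $H(a,b)$.
\end{proof}

\subsection*{The universe}

Let $V$ be the Hofmann--Streicher universe \cite{HOFMANNSTREICHER} in $\cset$ built from the full subcategory of sets on the cardinals below $\kappa$.
Every family with fibres of cardinality less than $\kappa$ is a pullback of the generic family over $V$.
The points of $V$ are cubical sets whose values are cardinals, so exactly one of them is empty and exactly one is terminal.

\begin{definition}
  The graph $U$ has as its nodes the loop-free $A\in V$.
  An edge $A\to B$ is a pair of maps $f:A\to B$ and $g:B\to A$ such that
  \[
    (A,B,f,g)\asymp(A,A,\idf,\idf),
  \]
  and $1_A=(\idf,\idf)$.
  We write $\El\to U$ for the full map given by the generic family.
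\end{definition}

Twin points are equal, so $U$ belongs to $\mathbb G$.

\begin{lemma}\label{lemma-universe}
  The map $\El\to U$ is a small fibration, and every small fibration is a pullback of it.
\end{lemma}
\begin{proof}
  For the first claim, apply Lemma \ref{lemma-full} with $(f,g)_+=f$ and $(f,g)_-=g$.
  Given a small fibration $A\to\Gamma$, choose a map $|\Gamma|\to|U|$ classifying its nodes, and send each edge $e$ to $(e_+,e_-)$.
  This is an edge of $U$ because $e$ restricts to an identity edge at every point.
  The pullback of $\El$ along the resulting map $\Gamma\to U$ is full and has the same nodes as $A$, so it is isomorphic to $A$.
\end{proof}

\begin{proposition}\label{proposition-strict}
  There is a model of\/ $\TT_\Sigma$, with the $\eta$-rule for $1$, whose category of contexts is $\mathbb G$, whose universe is $\El\to U$, and in which the identity type of a small type $A$ is $\Tw(A)$.
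\end{proposition}
\begin{proof}
  We apply the local universes construction \cite{LUMSDAINEWARREN} to Proposition \ref{proposition-dmc}, as we may because $\mathbb G$ is locally cartesian closed.
  A type over $\Gamma$ is then a fibration $B\to\Delta$ together with a map $\Gamma\to\Delta$, and the weakly stable type formers become strictly stable.
  All the formers other than identity types have their usual universal properties in $\mathbb G$, which gives the $\eta$-rules.

  To make decoding commute strictly with the type formers, adjoin the maps $\Gamma\to U$ as a second, disjoint sort of types over $\Gamma$, called codes.
  A code has the same terms and context extension as the corresponding type with fibration $\El\to U$.
  For each type former, use Lemma \ref{lemma-universe} to choose, in the generic context of its small arguments, a code for the resulting small fibration.
  For identity types this fibration is $\Tw$.
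  Interpret a former by substitution into its chosen code when all of its type arguments are codes, and by the local universes construction otherwise.
  This case distinction is stable under substitution.
  The universe is the type given by $U\to1$, and its terms decode to the corresponding codes.

  Except for identity types, the term formers for codes are given by the universal properties.
  Let $\Id$ be the identity type of $\El$ supplied by the local universes construction.
  By Lemma \ref{lemma-twins} and lifting, we may fix maps $\varphi:\Id\to\Tw(\El)$ and $\psi:\Tw(\El)\to\Id$ over $\El\times_U\El$ which preserve reflexivity.
  Since $\Tw(\El)\to\El\times_U\El$ is monic, $\varphi\psi=\idf$.
  To eliminate from $\Tw$, substitute $\varphi$ into the motive, eliminate from $\Id$, and substitute $\psi$.
  This operation is strictly stable and satisfies the $\beta$-rule.
\end{proof}

\begin{theorem}\label{theorem-model}
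  The model of Proposition \ref{proposition-strict} satisfies $\PE$ and $\neg\FE$.
  Hence $\PE$ for a single universe does not imply $\FE$, even with the $\eta$-rules for $1$, $\Sigma$, and $\Pi$.
\end{theorem}
\begin{proof}
  Let $\Gamma$ be the context consisting of $A,B:\UU$, proofs that both are propositions, and maps $f:A\to B$ and $g:B\to A$.
  Let $\gamma$ be a point of $|\Gamma|$.
  Any two points of the cubical set $A_\gamma$ are twins, and hence equal.
  By Lemma \ref{lemma-loop-free}(ii), $A_\gamma$ is empty or terminal, and the same holds for $B_\gamma$.
  Since there are maps in both directions, $A_\gamma$ and $B_\gamma$ are the same point of $V$, and $f_\gamma$ and $g_\gamma$ are identities.

  This holds at every point, so $(f,g)$ is an edge from $A$ to $B$ at every node of $\Gamma$.
  These edges define a map $\Gamma\to MU$ with source $A$ and target $B$.
  By Lemma \ref{lemma-factorization}(i) for the identity of $U$, the map $\varepsilon:U\to MU$ is a deformation.
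  Lifting therefore gives a map over $U\times U$ from $MU$ to the identity type of $U$.
  The composite is a term of $A=B$, which proves $\PE$.

  For the failure of $\FE$, take the closed small type $\nabla L$ with its endomap $\nabla s$.
  By Lemma \ref{lemma-loop-free}(iii), the type $\idf\sim\nabla s$ has a term, while the type $\idf=\nabla s$ is empty.
\end{proof}

\begin{corollary}
  Neither of $\CE$ and $\SE$ implies the other in $\TT_\Sigma$.
\end{corollary}
\begin{proof}
  The loop-free model satisfies $\CE$ by Theorem \ref{theorem-ce}, and so it refutes $\SE$ by Theorem \ref{theorem-splitting}.
  The other direction is Proposition \ref{proposition-poly}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The decomposition of backward maps which gives the Dialectica model its function spaces is one of two independent halves of function extensionality.
Propositional extensionality provides the other half, and the pointwise computation rule in \eqref{eq:au} then provides enough of the first to recover the full univalence axiom.
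Over a tower of universes, propositional extensionality alone gives function extensionality.

Two questions about a single universe are not settled here.
We do not know whether $\FE$ follows from the bare implication $(A\simeq B)\to(A=B)$, which lies between the hypotheses of Theorems \ref{theorem-approximate} and \ref{theorem-model}.
Nor do we know whether Theorem \ref{theorem-approximate} holds without the $\eta$-rule for $\Sigma$-types.
By Theorem \ref{theorem-two-universes}, both have positive answers once the universe belongs to a larger one satisfying $\Ctr$.

\end{document}
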